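\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}{\mathcal{N}}
\newcommand{\Height}{\mathrm{H}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\gerP}{\mathfrak{P}}
\newcommand{\gerq}{\mathfrak{q}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\size}[1]{\overline{|#1|}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Number Fields in Fibers: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $t$ be a rational function of degree at least $2$ on a curve over a number field $K$ of degree $d$. Select one point in the fiber of $t$ over each integer of $K$ of height at most $B$. Bilu, extending a theorem of Dvornicich and Zannier, showed that for large $B$ these points generate an extension of $K$ of degree at least $e^{cB^d/\log B}$. We give a short proof, with the same uniformity in $c$. The local analysis of the cover is replaced by the specialization of one discriminant and one norm.
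\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\textit{All curves are assumed smooth, projective and geometrically irreducible.}

\bigskip

Let $K$ be a number field of degree $d$, let $X$ be a curve of genus $\bfg$ over $K$, and let $t\in K(X)$ be a function of degree $n\ge2$. For each $\tau\in\OO_K$ select a point $P_\tau\in X(\bar K)$ with $t(P_\tau)=\tau$. By Hilbert's Irreducibility Theorem, most of the fields $K(P_\tau)$ have degree $n$ over $K$. How large is their compositum?

For $K=\Q$, Dvornicich and Zannier \cite[Theorem~2(a)]{DZ94} bounded the degree of $\Q(P_1,\dots,P_N)$ from below by $e^{cN/\log N}$ for large $N$. The curve $t=u^2$ shows that the exponent has the right order. Bilu \cite[Theorem~1.3]{Bi18} treated an arbitrary base field. In his theorem, $\Height$ is the absolute multiplicative height.

\begin{theorem}[Bilu]\label{tmain}
There are $c=c(K,\bfg,n)>0$ and $B_0=B_0(K,X,t)>1$ such that, for every selection of the points $P_\tau$ and every $B\ge B_0$,
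$$
\bigl[K(P_\tau:\ \tau\in\OO_K,\ \Height(\tau)\le B):K\bigr]\ge e^{cB^d/\log B}.
$$
\end{theorem}

\begin{corollary}\label{cmain}
With $c$ and $B_0$ depending on the same data, for $B\ge B_0$ at least $cB^d/\log B$ of the fields $K(P_\tau)$ with $\Height(\tau)\le B$ are distinct.
\end{corollary}

We give a short proof of these results and of their stronger forms \cite[Theorem~8.1 and Corollary~8.2]{Bi18}, in which the height is replaced by the size. The latter corollary is the one applied to class groups in \cite{BG18}.

We keep the basic idea of Dvornicich and Zannier, which has its origin in the work of Davenport, Lewis and Schinzel \cite{DLS64}: the compositum is large because many primes ramify in it. The main cost of this approach lies in relating the ramification of $t$ to that of the fields $K(P_\tau)$. In \cite[Sections~5--7]{Bi18} this is done with plane models, Puiseux expansions, and the theorems of Eisenstein, Hensel and Strassmann. Gillibert's appendix to \cite{Bi18}, which recovers results of Beckmann \cite{Be91}, uses purity of the branch locus and Abhyankar's Lemma. The concise account over $\Q$ by Bilu and Luca \cite[Section~3]{BL17} quotes the required statements from \cite{Bi18}. Our proof differs from these treatments in three ways.

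\begin{itemize}
\item
We study ramification only in fibers where $[K(P_\tau):K]=n$. There, traces and norms commute with specialization. A discriminant then limits the primes that can ramify, and the norm of a single function forces primes to ramify. No completion, series, plane model or Galois closure is needed.

\item
We do not order the fibers and track where each prime first ramifies. We take a minimal set of points generating the compositum and observe that one non-zero integer, built from this set, is divisible by all the relevant primes.

\item
The box principle supplies the small elements of residue classes, which \cite[Section~3]{Bi18} obtains from the unit theorem and the finiteness of the class group.
\end{itemize}

The individual devices have classical models. Specializing a discriminant is familiar from proofs of the Chevalley--Weil theorem, the norm argument imitates the proof that Eisenstein polynomials define ramified extensions, and the last step is in the manner of Chebyshev. The shift by $\pi$ in Lemma~\ref{lsmall} is taken from \cite[Section~8.2]{Bi18} and \cite[Section~3]{BL17}.

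Besides textbook facts on Dedekind domains and the Riemann--Hurwitz formula, we use the counting form of Hilbert's theorem and the Prime Ideal Theorem. The proof in \cite{Bi18} needs both as well, the second in the stronger form due to Chebotarev. They are stated in Section~\ref{sprel}. Sections~\ref{sprimes} and~\ref{sram} contain the auxiliary results, and Section~\ref{scount} completes the proof.

\section{Preliminaries}\label{sprel}

\subsection{Notation}

The data $K$, $X$, $t$ are fixed from now on. A \textsl{prime} of a number field is a non-zero prime ideal $\gerp$ of its ring of integers. We write $\norm\gerp$ for its absolute norm and $v_\gerp$ for its normalized valuation.

The \textsl{size} $\size\alpha$ of $\alpha\in K$ is the largest absolute value of its complex conjugates. It is subadditive and submultiplicative, and $|\norm_{K/\Q}\alpha|\le\size\alpha^{\,d}$. Also,
\begin{equation}\label{eheight}
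\Height(\alpha)\le\max\{1,\size\alpha\}\qquad(\alpha\in\OO_K).
\end{equation}

If $f,h\in\OO_K[T]$ are coprime in $K[T]$, then clearing denominators in a B\'ezout identity gives a non-zero constant in the ideal $(f,h)$ of $\OO_K[T]$. Hence
\begin{equation}\label{ecoprime}
\text{only finitely many primes divide both $f(\tau)$ and $h(\tau)$ for some $\tau\in\OO_K$.}
\end{equation}

\subsection{Two Classical Theorems}

Call $\tau\in\OO_K$ \textsl{good} if $[K(P):K]=n$ for every $P\in t^{-1}(\tau)$, and \textsl{bad} otherwise.

\begin{theorem}[Hilbert's theorem, counting form]\label{thilb}
The number of bad $\tau$ with $\size\tau\le B$ is $O(B^{d/2})$ for $B\ge1$, with a constant depending on $K$, $X$ and $t$.
\end{theorem}

See \cite[Section~9.2 and the theorem on page~134]{Se97}. Any bound $o(B^d/\log B)$ would be enough for us.

\begin{theorem}[Prime Ideal Theorem \cite{La03}]\label{tlandau}
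For a fixed number field $E$ we have $\sum_{\norm\gerP\le x}\log\norm\gerP\sim x$ as $x\to\infty$, where $\gerP$ runs over the primes of $E$.
\end{theorem}

\section{Lemmas on Primes}\label{sprimes}

In this section $q\in\OO_K[T]$ is a non-constant polynomial, irreducible over $K$. Let $\PP_q$ be the set of primes of $K$ that divide $q(a)$ for some $a\in\OO_K$.

\begin{lemma}[many primes]\label{lmany}
As $x\to\infty$,
$$
\sum_{\gerp\in\PP_q,\ \norm\gerp\le x}\log\norm\gerp\ge(1+o(1))\frac{x}{\deg q}.
$$
\end{lemma}

\begin{proof}
Apply Theorem~\ref{tlandau} to $E=K(\alpha)$, where $q(\alpha)=0$. Those $\gerP$ whose norm is not a prime number contribute $O(x^{1/2}\log x)$. Discard them, together with the finitely many $\gerP$ at which $\alpha$ is not integral. Modulo any remaining $\gerP$, the number $\alpha$ is congruent to a rational integer. So $\gerp=\gerP\cap\OO_K$ belongs to $\PP_q$, and $\norm\gerp=\norm\gerP$. Each $\gerp$ comes from at most $\deg q$ primes $\gerP$.
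\end{proof}

\begin{lemma}[small arguments]\label{lsmall}
There is $\lambda>0$, depending only on $K$, such that for all but finitely many $\gerp\in\PP_q$ some $\tau\in\OO_K$ satisfies
$$
v_\gerp(q(\tau))=1,\qquad \size\tau\le\lambda(\norm\gerp)^{1/d}.
$$
\end{lemma}

\begin{proof}
Fix a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\OO_K$, and put $\kappa=\sum\size{\omega_i}$ and $r=(\norm\gerp)^{1/d}$. There are more than $\norm\gerp$ sums $\sum a_i\omega_i$ with integers $0\le a_i\le r$, so two of them are congruent modulo $\gerp$. Their difference is a non-zero $\pi\in\gerp$ with $\size\pi\le\kappa r$. We may assume $\norm\gerp>\kappa^d$. Then $|\norm_{K/\Q}\pi|\le\kappa^d\norm\gerp<(\norm\gerp)^2$, so that $v_\gerp(\pi)=1$.

Take $a\in\OO_K$ with $q(a)\in\gerp$. Rounding the coordinates of $a/\pi$, write $a/\pi=b+\xi$ with $b\in\OO_K$ and $\size\xi\le\kappa$. Put $\tau_0=a-b\pi=\xi\pi$. Both $\tau_0$ and $\tau_0+\pi$ are roots of $q$ modulo $\gerp$ of size at most $\kappa(\kappa+1)r$, and
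$$
q(\tau_0+\pi)-q(\tau_0)\equiv\pi q'(\tau_0)\pmod{\gerp^2}.
$$
By \eqref{ecoprime}, applied to $q$ and $q'$, we may assume $q'(\tau_0)\notin\gerp$. Then $q(\tau_0)$ and $q(\tau_0+\pi)$ cannot both lie in $\gerp^2$. Thus $\lambda=\kappa(\kappa+1)$ works.
\end{proof}

\section{Ramification in Good Fibers}\label{sram}

The following proposition contains all that we need about ramification.

\begin{proposition}\label{pram}
There are polynomials $D,q\in\OO_K[T]$, with $q$ irreducible over $K$ and
\begin{equation}\label{edeg}
1\le\deg q\le\deg D\le2\bfg+2n-2,
\end{equation}
and a finite set $S$ of primes of $K$, such that for every good $\tau$ and every $P\in t^{-1}(\tau)$:
\begin{enumerate}
\item\label{idisc}
$D(\tau)\ne0$, and every prime of $K$ that ramifies in $K(P)$ divides $D(\tau)$;
\item\label{inorm}
every prime $\gerp\notin S$ with $v_\gerp(q(\tau))=1$ ramifies in $K(P)$.
\end{enumerate}
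\end{proposition}

\begin{proof}
Let $R$ and $R_0$ be the integral closures of $K[t]$ and of $\OO_K[t]$ in $K(X)$. The ring $R$ is a Dedekind domain, free of rank $n$ over $K[t]$. Clearing denominators in an equation of integral dependence shows that every element of $R$ has a positive integer multiple in $R_0$. Specializing such an equation shows that $f(P)$ is an algebraic integer whenever $f\in R_0$ and $t(P)\in\OO_K$.

\medskip
\noindent\textit{The discriminant.}
Choose a $K[t]$-basis $w_1,\dots,w_n$ of $R$ and put
$$
D(t)=\det\bigl(\Tr_{K(X)/K(t)}(w_iw_j)\bigr).
$$
After scaling the basis we have $w_i\in R_0$ and $D\in\OO_K[T]$. Suppose that $q\in K[T]$ is irreducible and that $q(t)R=\gerq_1^{e_1}\cdots\gerq_s^{e_s}$, with residue degrees $f_1,\dots,f_s$. The residue characteristic is $0$, so Dedekind's discriminant formula \cite[Chapter~III, \S\S3 and~6]{Se79} reads
\begin{equation}\label{eded}
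\ord_qD=\sum_i(e_i-1)f_i=n-\sum_if_i.
\end{equation}
Hence $\deg D$ is the degree of the part of the ramification divisor of $t$ that lies over the affine line. The whole divisor has degree $2\bfg+2n-2$ by Riemann--Hurwitz, and the part over $\infty$ has degree at most $n-1$. Therefore $1\le n-1\le\deg D\le2\bfg+2n-2$. We now fix a factor $q$ of $D$, irreducible in $K[T]$ and scaled to lie in $\OO_K[T]$. This gives \eqref{edeg}.

Let $\tau$ be good, $P\in t^{-1}(\tau)$ and $F=K(P)$. Evaluation at $P$ maps $R$ onto $F$. So the $n$ numbers $w_i(P)$ span $F$ over $K$, and form a basis because $[F:K]=n$. For $f\in R$, the matrix of multiplication by $f(P)$ in this basis is obtained from the matrix of multiplication by $f$ in the basis $(w_i)$ by setting $t=\tau$. Thus \textsl{the trace and norm of $f$ specialize to the trace and norm of $f(P)$.}

In particular, $D(\tau)$ is the discriminant of a basis of $F/K$ consisting of algebraic integers. It is therefore non-zero and divisible by the relative discriminant of $F/K$. This proves item~\ref{idisc}.

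\medskip
\noindent\textit{The norm.}
Factor $q(t)R$ as above and put $k=\sum f_i$. Since $q$ divides $D$, we have $k<n$ by \eqref{eded}. By the Chinese Remainder Theorem, some $y\in R$ has valuation exactly $1$ at each of $\gerq_1,\dots,\gerq_s$. Its norm has order $k$ at $q$, and $q(t)$ divides $y^n$ in $R$ because every $e_i\le n$. That is,
$$
y^n=q(t)z,\qquad \norm_{K(X)/K(t)}(y)=q(t)^kh(t),
$$
where $z\in R$ and $h\in K[T]$ is coprime to $q$. Multiplying $y$ by a suitable positive integer, we arrange that $y,z\in R_0$ and $h\in\OO_K[T]$. Let $S$ be the finite set of primes that \eqref{ecoprime} gives for $q$ and $h$.

With $\tau$, $P$ and $F$ as before, $y(P)$ and $z(P)$ lie in $\OO_F$, and
$$
y(P)^n=q(\tau)z(P),\qquad \norm_{F/K}\bigl(y(P)\bigr)=q(\tau)^kh(\tau).
$$
Let $\gerp\notin S$ satisfy $v_\gerp(q(\tau))=1$. By the first identity, $y(P)$ lies in every prime of $F$ above $\gerp$. If $\gerp$ were unramified in $F$, then $y(P)$ would lie in $\gerp\OO_F$, and its norm in $\gerp^n$. But $\gerp\nmid h(\tau)$, so by the second identity this norm has valuation $k<n$ at $\gerp$. This proves item~\ref{inorm}.
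\end{proof}

\section{The Counting Argument}\label{scount}

By \eqref{eheight}, both Theorem~\ref{tmain} and Corollary~\ref{cmain} are contained in the next statement.

\begin{theorem}\label{tsize}
With $\lambda=\lambda(K)$ from Lemma~\ref{lsmall}, put
$$
c=\frac{\log2}{4(\bfg+n)^2d\lambda^d}.
$$
There is $B_0=B_0(K,X,t)>1$ such that, for every selection of the points $P_\tau$ and every $B\ge B_0$, the fields $K(P_\tau)$ with $\tau\in\OO_K$ and $\size\tau\le B$ have a compositum of degree at least $e^{cB^d/\log B}$ over $K$. Moreover, at least $cB^d/\log B$ of them are distinct.
\end{theorem}

\begin{proof}
Take $D$, $q$ and $S$ from Proposition~\ref{pram}, and put $m=\deg D$. Let $\PP$ be obtained from $\PP_q$ by removing $S$ and the finitely many exceptions of Lemma~\ref{lsmall}.

Let $L$ be the field generated over $K$ by the $P_\tau$ with $\tau$ good and $\size\tau\le B$. Among these $\tau$ choose a minimal subset $\Sigma$ such that $L=K(P_\sigma:\sigma\in\Sigma)$. By minimality, the fields $K(P_\sigma)$ are distinct, and adjoining the $P_\sigma$ one at a time gives a proper extension at every step. Hence $[L:K]\ge2^{|\Sigma|}$, and it suffices to show that
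\begin{equation}\label{egoal}
|\Sigma|\ge\frac{c}{\log2}\cdot\frac{B^d}{\log B}.
\end{equation}

Let $\Theta$ be the set of bad $\tau$ with $\size\tau\le B$ and $q(\tau)\ne0$. Put
$$
\Pi=\prod_{\sigma\in\Sigma}D(\sigma)\prod_{\tau\in\Theta}q(\tau).
$$
This is a non-zero element of $\OO_K$, by item~\ref{idisc} of Proposition~\ref{pram}.

We claim that \textsl{every $\gerp\in\PP$ with $\norm\gerp\le(B/\lambda)^d$ divides $\Pi$.} Indeed, Lemma~\ref{lsmall} gives $\tau$ with $\size\tau\le B$ and $v_\gerp(q(\tau))=1$. If $\tau$ is bad, then $q(\tau)$ is one of the factors of $\Pi$. If $\tau$ is good, then $\gerp$ ramifies in $K(P_\tau)$ by item~\ref{inorm}, and hence in $L$. A compositum of extensions unramified at $\gerp$ is unramified at $\gerp$, so $\gerp$ ramifies in $K(P_\sigma)$ for some $\sigma\in\Sigma$. By item~\ref{idisc}, it divides $D(\sigma)$. This proves the claim.

Each factor of $\Pi$ has size at most $CB^m$, where $C\ge1$ depends only on $D$ and $q$. The claim and Lemma~\ref{lmany} therefore give, as $B\to\infty$,
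$$
(1+o(1))\frac{B^d}{m\lambda^d}\le\log|\norm_{K/\Q}\Pi|\le\bigl(|\Sigma|+|\Theta|\bigr)\,d\log(CB^m).
$$
Since $|\Theta|=O(B^{d/2})$ by Theorem~\ref{thilb}, we obtain
$$
|\Sigma|\ge\frac{1+o(1)}{m^2d\lambda^d}\cdot\frac{B^d}{\log B}.
$$
The error terms depend on $K$, $X$ and $t$, but not on the selected points. As $m<2(\bfg+n)$, inequality \eqref{egoal} holds for all $B\ge B_0(K,X,t)$.
\end{proof}

\end{document}
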